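\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\SS{\mathbb{S}^1}
\def\hat{\widehat}
\def\mc#1{\mathcal{#1}}
\def\scn{\mathrm{sc}}
\def\ad{\mathrm{ad}}
\def\Ad{\mathrm{Ad}}
\def\Irr{\mathrm{Irr}}

\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cns}[thm]{Construction}
\newtheorem{prp}[thm]{Properties}
\newtheorem{applem}{Lemma}[section]
\numberwithin{equation}{subsection}

\begin{document}

\begin{center}\large\sc
Covers of reductive groups via a canonical $z$-extension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kaletha attaches to a quasi-split connected reductive group $G$ over a local field $F$, and to a Galois hypercocycle $t$, a cover $G(F)_t$ and an $L$-group ${}^LG_t$. He deduces a refined local Langlands correspondence for $G(F)_t$ from the one for the $z$-extensions of $G$. We give a short proof of this theorem. The group $G_\scn\rtimes T$ that enters the definition of the cover is itself a $z$-extension of $G$, and the center of its dual group is $\hat T$. In terms of this group the correspondence is given by two explicit homomorphisms, and no other $z$-extension is needed.

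We also give a short proof of the companion theorem, which realizes a full subgroup of maximal rank of an $L$-group as the $L$-group of a natural double cover. The sign computation in the original argument is replaced by the equality $\Z^\times=\{\pm1\}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a quasi-split connected reductive group $G$ over a local field $F$ with absolute Galois group $\Gamma$. The study of functoriality produces extensions of $\Gamma$ by the dual group $\hat G$ that are not isomorphic to ${}^LG$, or not in a preferred way. Kaletha \cite{Kal22} interprets them as $L$-groups of topological covers of $G(F)$. His covers are indexed by the characters $t$ of a compact group $\bar\pi_1(G)$, that is, by the elements of $Z^2(\Gamma,\hat T\to\hat T_\ad)$, where $T$ is a maximal torus of a Borel subgroup. Each $t$ gives an extension $G(F)_t$ of $G(F)$ by $\SS$, a finite cover $G(F)_{t,n}$ if $t^n=1$, and an $L$-group ${}^LG_t$. The main result about these covers is \cite[Theorem 2.6.2]{Kal22}. We prove it in the following form, made precise in Theorem \ref{thm:llc}.

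\begin{thm*}
If the refined local Langlands correspondence holds for the $z$-extension $G_\scn\rtimes T$ of $G$, then it holds for the genuine representations of all the covers $G(F)_t$ and $G(F)_{t,n}$, compatibly with the isomorphisms between these covers.
\end{thm*}

The proof in \cite{Kal22} begins with the case $t\in Z^2(\Gamma,Z(\hat G))$. One chooses a $z$-extension, pulls the cover back to it, constructs a genuine character of the pulled-back cover, and computes two restrictions of that character using the functoriality of covers of tori. Twisting by this character reduces the problem to a linear group. Two $z$-extensions are then compared by means of a third. Finally, a limit construction over a groupoid of hypercocycles \cite[\S2.5]{Kal22} extends the result to general $t$.

We keep the principle of passing to a $z$-extension and trivializing a cocycle over the Weil group, which goes back to Langlands \cite{Lan79}. The simplification is that a suitable $z$-extension is already present in the definition of the cover. Write $t=(z,c)$. Then $G(F)_t$ is defined as the quotient of $G_\scn(F)\rtimes T(F)_z$ by $T_\scn(F)$. Now $G_1=G_\scn\rtimes T$ is a $z$-extension of $G$ with kernel $T_\scn$, and the complex $\hat T\to\hat T_\ad$ in which $t$ takes values is exactly $Z(\hat G_1)\to\hat G_1/\hat G$. A cochain $r:W_F\to\hat T$ with $\partial r=z$ therefore gives, by direct formulas, homomorphisms
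\[ q_r:G_1(F)\to G(F)_t,\qquad {}^Lq_r:{}^LG_t\to{}^LG_1 . \]
The correspondence is transported along these two maps, for all $t$ at once. There are no $z$-extensions to compare, no cover of a $z$-extension to construct, and no extension from special to general $t$. The hypothesis also becomes weaker, since it concerns a single group and involves no compatibility between different groups. Apart from that hypothesis and Hilbert's Theorem 90, the only arithmetic input is Langlands duality for tori.

The covers are connected to functoriality by a second theorem of \cite{Kal22}, which we prove as Theorem \ref{thm:triple}.

\begin{thm*}
Let $\mc H$ be a closed subgroup of the $L$-group of a connected reductive group $G$. Suppose that $\mc H$ maps onto $\Gamma$ and meets $\hat G$ in a connected reductive subgroup of maximal rank. Then the $\hat G$-conjugacy class of $\mc H$ determines, up to isomorphism, a quasi-split group $H$, a character $t:\bar\pi_1(H)\to\{\pm1\}$, and an $L$-embedding ${}^LH_t\to{}^LG$ with image $\mc H$.
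\end{thm*}

Our construction of this triple is Kaletha's. The long part of his argument is the independence of choices \cite[Lemma 3.1.6]{Kal22}. The set of Tits lifts of Weyl elements is not stable under conjugation, and the discrepancy is computed there root by root. We work instead with the group of all $\Z$-points of the normalizer of $\hat T$. Any discrepancy then lies in $\hat T(\Z)=\hat T[2]$, and its value is not needed.

We end with a word on earlier work. For $F=\mathbb R$ the covers and a basic form of their correspondence are due to Adams and Vogan \cite{AV92}. Double covers of tori and of twisted Levi subgroups were treated in \cite{Kal19}. Shi and Zhao \cite{SZ25} construct Kaletha's finite covers, in degrees invertible in $F$, within the homotopical framework of \cite{Zha22}, and extend the reduction to linear groups to a somewhat larger class of covers; see also \cite{LZ26}. We claim no novelty for our two tools themselves. The presentation of $G$ as a quotient of $G_\scn\rtimes T$ is familiar in the theory of central extensions, cf.\ \cite{BD01} and \cite[Lemma 2.3.2]{Kal22}, and for adjoint $G$ this semi-direct product is the unit group of Vinberg's monoid \cite{Vin95}. The integral normalizer of a torus was studied by Tits \cite{Tit66}. Our proofs take only definitions from \cite{Kal22}, and these are recalled in \S\ref{sec:covers}.

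\section{The covers and their $L$-groups} \label{sec:covers}

\subsection{Notation}

The local field $F$ is arbitrary. We write $W_F$ for its Weil group, and $L_F$ for $W_F$ in the archimedean case and $W_F\times\mathrm{SL}_2(\C)$ otherwise. Cochains are continuous and normalized. Those of $\Gamma$ are locally constant, and are inflated to $W_F$ without comment. The differential of a $1$-cochain is $\partial h(\sigma,\tau)=h(\sigma)\,\sigma(h(\tau))\,h(\sigma\tau)^{-1}$.

For an $F$-torus $S$, Langlands duality \cite{Lan97}, \cite{Lab85} is an isomorphism
\[ H^1(W_F,\hat S)\to\mathrm{Hom}_{\mathrm{cts}}(S(F),\C^\times),\qquad a\mapsto\chi_a, \]
functorial in $S$, such that $\chi_a$ is unitary if and only if $a$ is bounded.

Let $G$ be a quasi-split connected reductive $F$-group with a Borel pair $(T,B)$ defined over $F$. Let $T_\scn$ be the preimage of $T$ in the simply connected cover $G_\scn$ of the derived subgroup. The dual group $\hat G$ has a $\Gamma$-stable pinning with torus $\hat T$, and $\hat T_\ad=\hat T/Z(\hat G)$ is dual to $T_\scn$. A bar denotes either of the maps $G_\scn\to G$ and $\hat T\to\hat T_\ad$.

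The simple coroots form a $\Gamma$-stable basis of $X_*(T_\scn)$. Hence $T_\scn$ is induced, $H^1(F,T_\scn)=1$, and $(\hat T_\ad)^\Gamma$ is connected. Since $\Gamma$ acts through a finite quotient, $\hat T^\Gamma\to(\hat T_\ad)^\Gamma$ is surjective on Lie algebras, and so
\begin{equation} \label{eq:surj}
\hat T^\Gamma\to(\hat T_\ad)^\Gamma\quad\text{is surjective.}
\end{equation}

The group $Z^2(\Gamma,\hat T\to\hat T_\ad)$ consists of the pairs $t=(z,c)$ with $z\in Z^2(\Gamma,\hat T)$, $c\in C^1(\Gamma,\hat T_\ad)$ and $\partial c=\bar z$. It is given the discrete topology, and $\bar\pi_1(G)$ is its Pontryagin dual. The pairs with $c=1$ form $Z^2(\Gamma,Z(\hat G))$, the character group of the quotient $\tilde\pi_1(G)$. A \emph{morphism} $h:t\to t'=(z',c')$ is a bounded cochain $h:W_F\to\hat T$ such that
\[ z'=\partial h\cdot z,\qquad c'=\bar h\cdot c . \]
In particular, $h$ may come from $C^1(\Gamma,\hat T)$.

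\subsection{A canonical $z$-extension}

Recall that a $z$-extension of $G$ is a central extension by an induced torus whose derived subgroup is simply connected. Let $T$ act on $G_\scn$ by conjugation and put $G_1=G_\scn\rtimes T$. We have the homomorphisms
\[ q:G_1\to G,\qquad d:G_1\to T,\qquad k:T_\scn\to G_1 \]
given by $q(g,x)=\bar gx$, $d(g,x)=x$ and $k(u)=(u^{-1},\bar u)$. The maximal torus $T_1=T_\scn\times T$ of $G_1$ has dual $\hat T_1=\hat T_\ad\times\hat T$.

\begin{lem} \label{lem:z}\
\begin{enumerate}
\item The map $q$ is a $z$-extension with kernel $k(T_\scn)$. It is open and surjective on $F$-points.
\item In the dual exact sequence $1\to\hat G\to\hat G_1\xrightarrow{\hat k}\hat T_\ad\to1$, the element $y\in\hat T\subset\hat G$ maps to $(\bar y,y)\in\hat T_1$, and $\hat k(v,y)=\bar y/v$.
\item The element $(v,y)\in\hat T_1$ acts on $\hat G$ by $\Ad(v)$. The map $y\mapsto(1,y)$, which is dual to $d$, identifies $\hat T$ with $Z(\hat G_1)$.
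\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $G_1$ is connected reductive with derived subgroup $G_\scn$. The map $q$ is surjective, and its kernel is $k(T_\scn)$ because $T_\scn$ is the preimage of $T$. Both $k(u)\cdot(g,x)$ and $(g,x)\cdot k(u)$ equal $(gu^{-1},\bar ux)$, so the kernel is central. The last claim holds because $T_\scn$ is smooth and $H^1(F,T_\scn)=1$.

(2) These formulas are dual to those for $q:T_1\to T$ and $k:T_\scn\to T_1$.

(3) The coroots of $G_1$ are those of $G_\scn$, placed in the first factor of $T_1$. So the roots of $\hat G_1$ are the characters $(v,y)\mapsto\alpha(v)$, where $\alpha$ is a root of $\hat G$. Both claims follow.
\end{proof}

For example, $G=\mathrm{PGL}_2$ gives $G_1=\mathrm{GL}_2$. Note that $q$ identifies the Whittaker data of $G_1$ with those of $G$, since it is an isomorphism on maximal unipotent subgroups and is surjective on $F$-points.

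\subsection{Review of the covers}

We recall the definitions of \cite[\S\S2.2, 2.3]{Kal22}. Fix $t=(z,c)$. A \emph{trivialization} of $z$ is a bounded cochain $r:W_F\to\hat T$ with $\partial r=z$. Trivializations exist by Lemma \ref{lem:langlands}, and any two differ by a bounded cocycle.

\begin{cns}
Consider the group of bounded cochains $m:W_F\to\hat T$ with $\partial m\in Z^2(\Gamma,\hat T)$, taken modulo coboundaries. Via $m\mapsto(\partial m)^{-1}$ it is an extension of $Z^2(\Gamma,\hat T)$ by the Pontryagin dual of $T(F)$, which is declared to be an open subgroup. Its own Pontryagin dual is an extension $T(F)_\infty$ of $T(F)$ by $\tilde\pi_1(T)$. The cover $T(F)_z$ is the push-out of $T(F)_\infty$ along $z:\tilde\pi_1(T)\to\SS$.
\end{cns}

A character or representation of a cover is \emph{genuine} if $\SS$ acts by the tautological character. Given a trivialization $r$, the class of $r^{-1}$ is a character of $T(F)_\infty$ extending $z$, hence a genuine character $\theta_r$ of $T(F)_z$. Let $\ell_r(x)$ be the unique lift of $x\in T(F)$ to $\ker\theta_r$. Then $(\epsilon,x)\mapsto\epsilon\,\ell_r(x)$ is an isomorphism of topological groups $\SS\times T(F)\to T(F)_z$. For a bounded cocycle $a$ we have $\theta_{ar}=\chi_a^{-1}\theta_r$, that is,
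\begin{equation} \label{eq:ell}
\ell_{ar}=\chi_a\cdot\ell_r .
\end{equation}

\begin{cns}
Let $s_c:T_\scn(F)\to T(F)_z$ be the lift of $u\mapsto\bar u$ along which the character with parameter $r^{-1}$ pulls back to the character with parameter $\bar r^{-1}c$. Thus
\begin{equation} \label{eq:s}
s_c(u)=\chi_{c/\bar r}(u)\,\ell_r(\bar u),
\end{equation}
which does not depend on $r$ by \eqref{eq:ell}. The cover of $G(F)$ attached to $t$ is
\begin{equation} \label{eq:cover}
G(F)_t=\bigl(G_\scn(F)\rtimes T(F)_z\bigr)\big/\{(u^{-1},s_c(u))\mid u\in T_\scn(F)\}.
\end{equation}
By Lemma \ref{lem:z}(1) it is a central extension of $G(F)$ by $\SS$.

A morphism $h:t\to t'$ gives an isomorphism of extensions $\xi_h:T(F)_z\to T(F)_{z'}$, dual to the multiplication of parameters by $h$. Thus $\theta_{hr}\circ\xi_h=\theta_r$, or
\begin{equation} \label{eq:xi}
\xi_h\circ\ell_r=\ell_{hr}.
\end{equation}
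By \eqref{eq:s} we have $\xi_h\circ s_c=s_{c'}$. Together with the identity of $G_\scn(F)$, this defines an isomorphism $\xi_h:G(F)_t\to G(F)_{t'}$.
\end{cns}

\begin{rem} \label{rem:finite}
When $t^n=1$, one can push out to $\mu_n(\C)$ or $\mu_\infty(\C)$ instead of $\SS$. This gives covers $G(F)_{t,n}$ and $G(F)_{t,\infty}$ whose push-out to $\SS$ is $G(F)_t$. Restriction identifies the genuine representations of the three groups, so it suffices to classify those of $G(F)_t$.

On $T(F)_{z,n}$ we have $\theta_r^n=\chi_{r^n}^{-1}$. Counting the points above each $x\in T(F)$ gives
\[ T(F)_{z,n}=\{\epsilon\,\ell_r(x)\mid \epsilon^n\chi_{r^n}(x)=1\}. \]
Hence, if $t^n=t'^n=1$ and $h^n$ is a coboundary, $\xi_h$ restricts to an isomorphism $G(F)_{t,n}\to G(F)_{t',n}$.
\end{rem}

\subsection{The $L$-group by generators and relations}

For each lift $x\in C^1(\Gamma,\hat T)$ of $c$, the cocycle $z/\partial x$ takes values in $Z(\hat G)$. Let $\hat G\boxtimes_{z/\partial x}\Gamma$ be the set $\hat G\times\Gamma$ with the product
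\[ (g\boxtimes\sigma)(g'\boxtimes\tau)=g\,\sigma(g')\,(z/\partial x)(\sigma,\tau)\boxtimes\sigma\tau . \]
The groups for two lifts $x_1,x_2$ are identified through multiplication by the central cochain $x_2/x_1$. The result is the group ${}^LG_t$ of \cite[\S2.6]{Kal22}.

The element $n_\sigma=x(\sigma)\boxtimes\sigma$ is preserved by these identifications. So ${}^LG_t$ can be described without lifts: its elements are uniquely of the form $gn_\sigma$ with $g\in\hat G$ and $\sigma\in\Gamma$, and
\begin{equation} \label{eq:rel}
n_\sigma\,g\,n_\sigma^{-1}=\Ad(c(\sigma))(\sigma(g)),\qquad n_\sigma n_\tau=z(\sigma,\tau)\,n_{\sigma\tau}.
\end{equation}
The Weil form is obtained by replacing $\Gamma$ with $W_F$.

The isomorphism dual to a morphism $h:t\to t'$ is multiplication by the central cochain $hx/x'$, where $x$ lifts $c$ and $x'$ lifts $c'$. In our notation it reads
\begin{equation} \label{eq:lxi}
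{}^L\xi_h:{}^LG_{t'}\to{}^LG_t,\qquad g\,n'_w\mapsto g\,h(w)\,n_w .
\end{equation}
It is defined on the Weil forms, and also on the Galois forms if $h\in C^1(\Gamma,\hat T)$.

\section{The local correspondence}

\subsection{Statement of the theorem}

In this section $L$-groups are taken in their Weil forms, which does not affect parameters or their centralizers.

Let $\Pi(G_t)$ be the set of equivalence classes of irreducible admissible genuine representations of $G(F)_t$. A parameter is a continuous homomorphism $\varphi:L_F\to{}^LG_t$ over $W_F$ that is algebraic on $\mathrm{SL}_2(\C)$ and sends $W_F$ to semi-simple elements, i.e.\ to elements acting semi-simply on the Lie algebra of the derived subgroup of $\hat G$. Put
\[ S_\varphi=\mathrm{Cent}(\varphi,\hat G),\qquad \bar S_\varphi=S_\varphi/Z(\hat G)^\Gamma . \]
Let $\Phi(G_t)$ be the set of $\hat G$-conjugacy classes of parameters, and $\Phi^e(G_t)$ the set of $\hat G$-conjugacy classes of pairs $(\varphi,\rho)$ with $\rho\in\Irr(\pi_0(\bar S_\varphi))$. We use the analogous notation for the linear group $G_1$.

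A parameter $\varphi_1$ of $G_1$ can be multiplied by any cocycle $a$ of $W_F$ valued in $\hat T=Z(\hat G_1)$, without changing its centralizer. Applying $\hat k$ to the $\hat G_1$-component of $\varphi_1$ kills $\mathrm{SL}_2(\C)$ and gives a cocycle $\hat k(\varphi_1)\in Z^1(W_F,\hat T_\ad)$.

The refined local Langlands correspondence for $G_1$ assigns to each Whittaker datum a map $\mc L_1:\Pi(G_1)\to\Phi^e(G_1)$. We use only the following of its properties.

\begin{prp} \label{prp:llc}\
\begin{enumerate}
\item[(a)] The map $\mc L_1$ is injective, and bijective if $F$ is non-archimedean. The induced map $\Pi(G_1)\to\Phi(G_1)$ is surjective and independent of the Whittaker datum.
\item[(b)] If $\mc L_1(\pi_1)=(\varphi_1,\rho)$, then $T_\scn(F)$ acts on $\pi_1$, via $k$, by the character $\chi_{\hat k(\varphi_1)}$.
\item[(c)] If $\mc L_1(\pi_1)=(\varphi_1,\rho)$ and $a\in Z^1(W_F,\hat T)$, then $\mc L_1((\chi_a\circ d)\otimes\pi_1)=(a\varphi_1,\rho)$.
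\end{enumerate}
\end{prp}

Properties (b) and (c) are the usual compatibilities with central characters and with twisting, cf.\ \cite[\S10]{Bor79}. Both are also part of what is assumed in the proof of \cite[Theorem 2.6.2]{Kal22}.

\begin{thm} \label{thm:llc}
Suppose given a correspondence for $G_1=G_\scn\rtimes T$ with Properties \ref{prp:llc}. Then the following hold for every character $t$ of $\bar\pi_1(G)$.
\begin{enumerate}
\item The given correspondence induces a surjection $\Pi(G_t)\to\Phi(G_t)$ that depends on no auxiliary choices.
\item Each Whittaker datum of $G$ determines a lift of this surjection to an injection $\mc L_t:\Pi(G_t)\to\Phi^e(G_t)$, which is bijective if $F$ is non-archimedean. In other words, it determines an injection, respectively a bijection, from the fiber over $\varphi$ to $\Irr(\pi_0(\bar S_\varphi))$.
\item If $h:t\to t'$ is a morphism and $\mc L_{t'}(\pi')=(\varphi',\rho)$, then
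\[ \mc L_t(\pi'\circ\xi_h)=({}^L\xi_h\circ\varphi',\rho). \]
\end{enumerate}
By Remark \ref{rem:finite}, the same holds for $G(F)_{t,n}$ and $G(F)_{t,\infty}$ when $t^n=1$.
\end{thm}

\begin{rem}
In the statement of \cite[Theorem 2.6.2]{Kal22} the target in (2) is written $\Irr(\pi_0(S_\varphi^+))$, where $S_\varphi^+$ is the preimage of $S_\varphi$ in the universal cover of $\hat G$. The proof given there works with its subset $\Irr(\pi_0(\bar S_\varphi))$, which is the part belonging to the quasi-split form. Bijectivity must refer to this subset, as one sees already from $t=1$ and the Steinberg representation of $\mathrm{SL}_2(F)$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:llc}}

Let $t=(z,c)$ and let $r$ be a trivialization of $z$. Since $\partial\bar r=\bar z=\partial c$, the quotient
\[ \lambda=\bar r/c \]
lies in $Z^1(W_F,\hat T_\ad)$. Let $\Pi(G_1)_\lambda$ consist of the representations on which $T_\scn(F)$ acts, via $k$, by $\chi_\lambda$. Let $\Phi(G_1)_\lambda$ and $\Phi^e(G_1)_\lambda$ be defined by the condition that $\hat k(\varphi_1)$ be cohomologous to $\lambda$. Define
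\begin{align*}
q_r&:G_1(F)\to G(F)_t, & (g,x)&\mapsto(g,\ell_r(x)),\\
{}^Lq_r&:{}^LG_t\to{}^LG_1, & g\,n_w&\mapsto g\cdot(c(w),r(w))\rtimes w .
\end{align*}

\begin{lem} \label{lem:rep}
The map $\pi\mapsto\pi\circ q_r$ is a bijection $\Pi(G_t)\to\Pi(G_1)_\lambda$.
\end{lem}

\begin{proof}
The section $\ell_r$ identifies $G_\scn(F)\rtimes T(F)_z$ with $\SS\times G_1(F)$. By \eqref{eq:s} and \eqref{eq:cover}, $G(F)_t$ is the quotient of this product by the closed central subgroup of pairs $(\chi_\lambda(u)^{-1},k(u))$. The genuine representation $(\epsilon,g_1)\mapsto\epsilon\,\pi_1(g_1)$ descends to this quotient exactly when $\pi_1\circ k=\chi_\lambda$.
\end{proof}

\begin{lem} \label{lem:par}
The map ${}^Lq_r$ is an $L$-embedding. The assignment $\varphi\mapsto\varphi_1={}^Lq_r\circ\varphi$ induces isomorphisms $\bar S_\varphi\to\bar S_{\varphi_1}$ and bijections $\Phi(G_t)\to\Phi(G_1)_\lambda$ and $\Phi^e(G_t)\to\Phi^e(G_1)_\lambda$.
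\end{lem}

\begin{proof}
We apply Lemma \ref{lem:z} to the cochain $(c,r):W_F\to\hat T_1$. It acts on $\hat G$ by $\Ad(c)$, its differential $(\bar z,z)$ is the image of $z$ under $\hat G\to\hat G_1$, and $\hat k(c,r)=\lambda$. The first two facts say that the elements $(c(w),r(w))\rtimes w$ satisfy \eqref{eq:rel}. With the third, we see that ${}^Lq_r$ is a topological isomorphism onto
\[ \{g_1\rtimes w\mid\hat k(g_1)=\lambda(w)\}. \]
It is the identity on $\hat G$, which has the same derived subgroup as $\hat G_1$. It therefore identifies the parameters for ${}^LG_t$ with the parameters $\varphi_1$ satisfying $\hat k(\varphi_1)=\lambda$.

Conjugating $\varphi_1$ by $g_1\in\hat G_1$ multiplies $\hat k(\varphi_1)$ by the coboundary $w\mapsto\hat k(g_1)/w(\hat k(g_1))$. As $\hat k$ is surjective, every class in $\Phi(G_1)_\lambda$ has a member with $\hat k(\varphi_1)=\lambda$. If $g_1$ conjugates one such parameter to another, then $\hat k(g_1)$ is $\Gamma$-fixed, and \eqref{eq:surj} gives
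\[ g_1\in\hat G\cdot Z(\hat G_1)^\Gamma . \]
The group $Z(\hat G_1)^\Gamma$ is central in ${}^LG_1$ and meets $\hat G$ in $Z(\hat G)^\Gamma$. Hence conjugation by $g_1$ equals conjugation by an element of $\hat G$. Taking the two parameters equal, we also get $S_{\varphi_1}=S_\varphi\cdot Z(\hat G_1)^\Gamma$ and $\bar S_{\varphi_1}=\bar S_\varphi$. Both bijections follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:llc}]
By (b), $\Pi(G_1)_\lambda$ is the full preimage of $\Phi^e(G_1)_\lambda$ under $\mc L_1$. Using the two lemmas, define $\mc L_t$ as the composition
\[ \Pi(G_t)\xrightarrow{\ \sim\ }\Pi(G_1)_\lambda\xrightarrow{\ \mc L_1\ }\Phi^e(G_1)_\lambda\xleftarrow{\ \sim\ }\Phi^e(G_t). \]
Explicitly,
\begin{equation} \label{eq:def}
\mc L_t(\pi)=(\varphi,\rho)\iff\mc L_1(\pi\circ q_r)=({}^Lq_r\circ\varphi,\rho).
\end{equation}
This map inherits from $\mc L_1$ all the properties listed in (a).

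Any other trivialization is $ar$ for a bounded cocycle $a$. By \eqref{eq:ell} and the definition of ${}^Lq_r$,
\[ \pi\circ q_{ar}=(\chi_a\circ d)\otimes(\pi\circ q_r),\qquad {}^Lq_{ar}\circ\varphi=a\cdot({}^Lq_r\circ\varphi). \]
So (c) shows that \eqref{eq:def} does not depend on $r$. This proves (1) and (2).

For (3) we use the trivialization $hr$ of $z'$. From \eqref{eq:xi}, \eqref{eq:lxi} and the equality $(\bar h,h)(c,r)=(c',hr)$ we get
\[ \xi_h\circ q_r=q_{hr},\qquad {}^Lq_r\circ{}^L\xi_h={}^Lq_{hr}. \]
Thus the right-hand side of \eqref{eq:def} is the same equation for $(\pi'\circ\xi_h,\,{}^L\xi_h\circ\varphi',\,r)$ as for $(\pi',\varphi',hr)$.
\end{proof}

\subsection{Comparison with Kaletha's construction}

This subsection is not used in the proofs. First, the definition of the cover involves a Borel pair. Another pair is obtained by applying $\Ad(y)$ with $y\in G_\scn(F)$. This identifies the two covers, and carries $G_1$ and $q_r$ to their analogs while acting trivially on based root data. So $\mc L_t$ is unchanged.

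Second, let $c=1$. The recipe of \cite[\S2.6]{Kal22} starts from any $z$-extension and any cochain $r_1$, valued in the center of its dual group, with $\partial r_1=z$. Take our $G_1$ and $r_1=(1,r)$. The $L$-embedding used there is then ${}^Lq_r$. Representations are related there by $\pi=\pi_1\otimes\mu_1$ on $G_1(F)\times_{G(F)}G(F)_t$, where $\mu_1$ is the genuine character that is trivial on $G_\scn(F)$ and has parameter $r_1^{-1}$ over $T_1$. Over the factor $T$ of $T_1$ this character is $\theta_r$. So $\mu_1$ is trivial on the graph of $q_r$, which means $\pi_1=\pi\circ q_r$. The two correspondences therefore agree when $c=1$. Every $t$ is isomorphic to one with $c=1$, and both correspondences satisfy (3), so they agree in general.

\section{Double covers attached to subgroups of the $L$-group}

Now $G$ is any connected reductive $F$-group and $L$-groups are taken in their Galois forms. Let $\mc H\subset{}^LG$ be a closed subgroup that maps onto $\Gamma$, with $\mc H\cap\hat G$ connected reductive of maximal rank. Closedness is tacit in \cite{Kal22}. It is necessary, since the image of an $L$-embedding is closed.

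\subsection{Integral triples}

\begin{dfn}
A \emph{triple} $(H,t,\eta)$ for $\mc H$ consists of a quasi-split connected reductive group $H$, with pinned dual group $(\hat H,\hat T_H,\hat B_H,\{Y_\beta\})$, a character $t$ of $\bar\pi_1(H)$, and an $L$-embedding $\eta:{}^LH_t\to{}^LG$ whose image is $\hat G$-conjugate to $\mc H$. Here an $L$-embedding is an injective homomorphism over $\Gamma$, algebraic on $\hat H$, such that the $\hat G$-component of $\eta(n_\sigma)$ is locally constant in $\sigma$.

An \emph{isomorphism} from $(H,t,\eta)$ to $(H',t',\eta')$ is a pair $(f,h)$. The first entry is an $F$-isomorphism $f:H\to H'$, by which we identify these groups and their pinned duals. The second is a morphism $h:t\to t'$ in $C^1(\Gamma,\hat T_H)$ such that $\eta'$ is $\hat G$-conjugate to $\eta\circ{}^L\xi_h$.
\end{dfn}

Fix a $\Gamma$-stable pinning of $\hat G$, with torus $\hat T$ and Weyl group $\Omega$. By the existence and isomorphism theorems of Chevalley and Demazure \cite[\S6.1]{Con14}, the pinned group $\hat G$ comes from a unique pinned split reductive group over $\Z$, and its pinned automorphisms are defined over $\Z$. Let $N$ be the normalizer of $\hat T$ in $\hat G(\Z)$. Each root space of the integral Lie algebra is free of rank one, and we call its two generators \emph{Chevalley vectors}. We need three facts.
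\begin{itemize}
\item $N\cap\hat T=\hat T(\Z)=\hat T[2]$.
\item $N$ maps onto $\Omega$, because it contains the standard lifts of the reflections.
\item $N$ is $\Gamma$-stable, and the group $N\rtimes\Gamma$ permutes the Chevalley vectors.
\end{itemize}

\begin{dfn}
The embedding $\eta$ is \emph{integral} if it maps $\hat T_H$ to $\hat T$, each $Y_\beta$ to a Chevalley vector, and each $n_\sigma$ into $N\rtimes\Gamma$. A triple is \emph{integral} if some $\hat G$-conjugate of $\eta$ is integral.
\end{dfn}

Conjugation by $N$ preserves the integrality of an embedding. The notion of an integral triple depends only on the $\hat G$-conjugacy class of $\mc H$. It does not depend on the pinning of $\hat G$, because any two $\Gamma$-stable pinnings are conjugate under $\hat G^\Gamma$ \cite[Corollary 1.7]{Kot84}.

\subsection{Existence and uniqueness}

\begin{thm} \label{thm:triple}\
\begin{enumerate}
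\item There is an integral triple $(H,t,\eta)$ for which $\eta$ has image $\mc H$.
\item In every integral triple $t^2=1$, so that $t$ is a character $\bar\pi_1(H)\to\{\pm1\}$.
\item Any two triples are isomorphic. If both are integral, the isomorphism $(f,h)$ can be chosen so that $\xi_h$ restricts to an isomorphism of double covers $H(F)_{t,2}\to H'(F)_{t',2}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use twice the following standard fact. An automorphism of a pinned reductive group that preserves the Borel pair factors uniquely as $\Ad(v)\circ\theta$, with $v$ in the adjoint torus and $\theta$ preserving the pinning.

(1) After conjugating $\mc H$ we may assume that $\hat H=\mc H\cap\hat G$ contains $\hat T$. Pin $\hat H$ by $\hat T$, a Borel subgroup $\hat B_H\supset\hat T$, and Chevalley vectors $Y_\beta$. Since the Borel pairs of $\hat H$ are conjugate, the normalizer $\mc T$ of $(\hat T,\hat B_H)$ in $\mc H$ is an extension of $\Gamma$ by $\hat T$. So $\mc T/\hat T\subset\Omega\rtimes\Gamma$ is the graph of a map $\omega:\Gamma\to\Omega$. This graph is closed, hence $\omega$ is locally constant.

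Choose a set-theoretic section $j:\Omega\to N$ with $j(1)=1$, and put $\nu_\sigma=j(\omega(\sigma))\rtimes\sigma\in\mc T$. Define $c(\sigma)\in\hat T/Z(\hat H)$, a pinned automorphism $\sigma_H$, and $z(\sigma,\tau)\in\hat T$ by
\[ \Ad(\nu_\sigma)|_{\hat H}=\Ad(c(\sigma))\circ\sigma_H,\qquad \nu_\sigma\nu_\tau=z(\sigma,\tau)\,\nu_{\sigma\tau}. \]
All three are locally constant. Applying $\Ad$ to the second equation and using the uniqueness of the factorization, we find that $\sigma\mapsto\sigma_H$ is an action and that $\partial c=\bar z$. Associativity gives $\partial z=1$. Let $H$ be the quasi-split group dual to $\hat H$ with this action, and let $t=(z,c)$. The displayed equations are the relations \eqref{eq:rel}. Hence $\eta(gn_\sigma)=g\nu_\sigma$ is an isomorphism ${}^LH_t\to\mc H$, and it is integral by construction.

(2) Let $\eta$ be integral. By \eqref{eq:rel}, $\eta(z(\sigma,\tau))$ lies in $N\cap\hat T$, so $z^2=1$. Moreover $\Ad(n_\sigma)Y_{\sigma^{-1}\beta}=\beta(c(\sigma))Y_\beta$. Both this vector and $Y_\beta$ map to Chevalley vectors, so $\beta(c(\sigma))=\pm1$ for each simple root $\beta$ of $\hat H$. Thus $c^2=1$.

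(3) Let $(H,t,\eta)$ and $(H',t',\eta')$ be triples. Conjugate the two embeddings so that $\eta(\hat T_H)=\eta'(\hat T_{H'})=\hat T$, and so that both are integral if the triples are. Choose $g\in\hat G$ carrying the image of $\eta'$ to that of $\eta$. Multiplying $g$ on the left by an element of $\eta(\hat H)$, we arrange that it also matches the images of the two Borel pairs. Then $g$ normalizes $\hat T$, and after a further multiplication by an element of $\hat T$ it lies in $N$. Replace $\eta'$ by $\Ad(g)\circ\eta'$. This preserves integrality.

The elements $\eta'(n'_\sigma)$ and $\eta(n_\sigma)$ now belong to the image of $\eta$, lie over $\sigma$, and normalize the same Borel pair of $\eta(\hat H)$. Therefore
\[ \eta'(n'_\sigma)=y(\sigma)\,\eta(n_\sigma) \]
for a locally constant map $y:\Gamma\to\hat T$. In the integral case $y$ takes values in $N\cap\hat T$, so $y^2=1$.

Choose $b\in\hat T$ carrying the image of the pinning of $\hat H'$ to the image of the pinning of $\hat H$. Identify $\hat T$ with the $\Gamma$-module $\hat T_H$ via $\eta$. The isomorphism $\eta^{-1}\circ\Ad(b)\circ\eta'$ restricts to a pinned isomorphism $\hat f:\hat H'\to\hat H$, and it sends $n'_\sigma$ to $h(\sigma)n_\sigma$, where
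\[ h(\sigma)=y(\sigma)\cdot b\,\sigma(b)^{-1}. \]
Apply this isomorphism to the relations \eqref{eq:rel} for $t'$. By the uniqueness of the factorization, the first relation shows that $\hat f$ is $\Gamma$-equivariant and that $\hat f(c')=\bar h\cdot c$. The second gives $\hat f(z')=\partial h\cdot z$. Since $H$ and $H'$ are quasi-split, $\hat f$ is dual to an $F$-isomorphism $f:H\to H'$, and by \eqref{eq:lxi} the pair $(f,h)$ is an isomorphism of triples. In the integral case $h^2$ is a coboundary, and Remark \ref{rem:finite} completes the proof.
\end{proof}

\begin{rem}
Taking for $j$ the Tits section, and for $\hat B_H$ the intersection of $\hat H$ with the fixed Borel subgroup of $\hat G$, gives the triple of \cite[\S3.1]{Kal22}. That triple is thus integral for all the choices made there, and (3) contains its independence of these choices, as a double cover with an $L$-embedding. The ambiguity of $f$ can be read off from the definition: if $(f_1,h_1)$ and $(f_2,h_2)$ are two isomorphisms, then $\eta\circ\hat f_1$ and $\eta\circ\hat f_2$ are conjugate by an element of $\hat G$ normalizing the image of $\eta$.

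The assertion about double covers in (3) does require a normalization such as integrality. For $H=G=\mathbb G_m$ and $t=t'=1$, let $\eta$ be the identity and let $\eta'$ be its twist by a character of $\Gamma$ of order $3$. Then $h$ must be this character, and $\xi_h$ does not preserve the double cover.
\end{rem}

\appendix

\section{Review of a lemma of Langlands}

The definition of the covers relies on a bounded version of \cite[Lemma 4]{Lan79}. For completeness we write out Langlands' argument, applied to unitary characters as indicated in \cite[Lemma 2.2.1]{Kal22}.

\begin{applem} \label{lem:langlands}
For every $F$-torus $S$ and every $z\in Z^2(\Gamma,\hat S)$ there is a bounded cochain $r:W_F\to\hat S$ with $\partial r=z$.
\end{applem}

\begin{proof}
Choose a finite quotient $\Delta$ of $\Gamma$ through which both the action on $\hat S$ and the cocycle $z$ factor. Let $\hat R$ be the complex torus of maps $\Delta\to\hat S$, with $\Delta$ acting by right translation. Embed $\hat S$ equivariantly into $\hat R$ by $s\mapsto(\delta\mapsto\delta(s))$, and put $\hat K=\hat R/\hat S$. Dually, $K$ is a subtorus of an $F$-torus $R$.

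Define $b\in C^1(\Delta,\hat R)$ by $b(\sigma)(\delta)=z(\delta,\sigma)$. The cocycle identity for $z$ says that $\partial b=z$. The image of $b$ in $\hat K$ is therefore a bounded cocycle, and it defines a unitary character of the closed subgroup $K(F)\subset R(F)$. By Pontryagin duality this character extends to a unitary character $\chi_a$ of $R(F)$, with $a\in Z^1(W_F,\hat R)$ bounded. The images of $a$ and $b$ in $\hat K$ are cohomologous. Since $\hat R\to\hat K$ is surjective, we can change $a$ by a coboundary to make them equal. Then $r=b/a$ is bounded, takes values in $\hat S$, and has differential $z$.
\end{proof}

\end{document}
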